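\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}

\title{A short proof of strong convergence for tamed Euler approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Sabanis's theorem on the uniform
$\mathcal L^p$-convergence of tamed Euler schemes under a local one-sided
Lipschitz condition. The square of an It\^o process is divided by its own
running maximum, and the product rule is applied to the quotient. The resulting
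inequality gives the moment bounds, the convergence and, under global
conditions, the rate one-half. The proof uses no stopping times, no induction,
and neither Gronwall's lemma nor the Burkholder--Davis--Gundy inequality.

\medskip\noindent
\textbf{AMS MSC:} 60H35.
\end{abstract}

\section{Introduction}

When the drift of a stochastic differential equation (SDE) grows faster than
linearly, the moments of the explicit Euler scheme can blow up as the step size
tends to zero \cite{HJK-div}. Hutzenthaler, Jentzen and Kloeden
\cite{HJK-converge} removed this defect by taming the drift, and obtained strong
order one-half under a global one-sided Lipschitz condition. Sabanis \cite{S13}
showed that, with a stronger taming, local conditions suffice for convergence in
every $\mathcal L^p$, uniformly in time. This note gives a simpler proof of his
theorem, under the same hypotheses.

In \cite{S13} the moments of the scheme are bounded by a second-moment estimate
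followed by an induction which doubles the exponent. Each round uses the
Burkholder--Davis--Gundy (BDG) inequality, an absorption argument and Gronwall's
lemma. The error is then stopped and estimated by a further BDG--Gronwall
argument. Dareiotis, Kumar and Sabanis \cite{DKS}, who also allow jumps, avoid
the induction by applying It\^o's formula to $|x|^p$, but keep the other tools.
In \cite{S16}, where the diffusion coefficient may be superlinear too, strong
convergence is deduced from moment bounds and convergence in probability. The
latter is quoted from Gy\"ongy and Sabanis \cite[Theorem 4.1]{GS}, whose proof
rests on a lemma of Krylov \cite{Krylov} and assumes a continuous drift.

We keep the division into moment bounds and convergence in probability, and
prove both by one computation. For a positive continuous semimartingale $U$ with
running maximum $S$,
\[
d\log S=\frac{dU}{S}-d\Big(\frac US\Big),\qquad 0<\frac US\le 1 .
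\]
Up to an additive constant, the maximum can thus be treated like the solution of
an ordinary differential equation. This suits Euler schemes well. Their
coefficients are frozen at a past value, which need not be comparable with the
present value but is always dominated by the running maximum. Moreover, the
supremum over time is built in, no moment has to be known to be finite in
advance, and the local hypotheses can be used path by path. From stochastic
calculus we need only It\^o's formula, the Gaussian law of Wiener integrals, and
the bound $\E\exp(M(T)-\frac12\langle M\rangle(T))\le1$ for a continuous local
martingale $M$ starting at zero.

The identity above is classical. It is the logarithmic case of the formula of
Az\'ema and Yor \cite{AY}, see \cite[Section 2.1]{CEO}, and related pathwise
arguments yield Doob's inequalities \cite{ABPST}. Its consequence,
Lemma~\ref{lem:max}, belongs to the family of stochastic Gronwall inequalities
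with a supremum, due to von Renesse and Scheutzow \cite{RS} and Mehri and
Scheutzow \cite{MS}. Closest to it are the bound of Geiss
\cite[Theorem 3.1]{Geiss} for an exponentially discounted maximum, with
exponents below one, and the bound of Hutzenthaler and Nguyen
\cite[Theorem 2.1]{HN} for higher exponents, which is derived from \cite{MS}.
Discounting by a quotient as in \eqref{SA}, with the present value in the
denominator instead of the maximum, is a device of Hutzenthaler and Jentzen
\cite{HJ}; see also \cite{HHM}. A pathwise exponential majorant for the tamed
scheme appears already in \cite{HJK-converge}. None of these results is used
below. Our contribution is the observation that the Az\'ema--Yor identity gives
in a few lines a form of the inequality from which the whole theorem follows
directly.

As for notation, $|\cdot|$ is the Euclidean norm of a vector or the
Hilbert--Schmidt norm of a matrix, $xy$ is the scalar product and $[x]$ is the
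integer part. We write $\|V\|_p:=(\E|V|^p)^{1/p}$ for $p>0$. Constants $C$ and
$C_R$ may change from line to line and never depend on $n$ or $t$. Only $C_R$
may depend on the radius $R$.

\section{Main Result}

Fix $T>0$, a filtered probability space $(\Omega,\F,\{\F_t\}_{t\ge0},\PP)$ under
the usual conditions, and an $m$-dimensional $\{\F_t\}$-Wiener process $W$. Let
$b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times m}$ be
Borel functions, and let $X$ be a solution on $[0,T]$ of
\begin{equation}\label{sde}
dX(t)=b(t,X(t))\,dt+\sigma(t,X(t))\,dW(t).
\end{equation}
Given $\alpha\in(0,1/2]$ and $n\ge1$, put $\kappa_n(t):=[nt]/n$ and
\[
b_n(t,x):=\frac{b(t,x)}{1+n^{-\alpha}|b(t,x)|}.
\]
The tamed Euler scheme is defined, one grid interval after another, by
$X_n(0)=X(0)$ and
\begin{equation}\label{tem}
dX_n(t)=b_n(t,Y_n(t))\,dt+\sigma(t,Y_n(t))\,dW(t),\qquad
Y_n(t):=X_n(\kappa_n(t)).
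\end{equation}
All we use about $b_n$ is that it equals $b$ times a factor in $(0,1]$, and that
\begin{equation}\label{tame}
|b_n|\le n^{1/2},\qquad |b-b_n|\le n^{-\alpha}|b|^2 .
\end{equation}
The hypotheses are those of \cite{S13}. Each inequality is required for all
$t\in[0,T]$.

\medskip\noindent
\textbf{A-1.} For some $K>0$ and all $x\in\R^d$,
\[
2xb(t,x)\vee|\sigma(t,x)|^2\le K(1+|x|^2).
\]

\noindent
\textbf{A-2.} To each $R>0$ corresponds an $L_R>0$ such that, whenever
$|x|,|y|\le R$,
\[
2(x-y)(b(t,x)-b(t,y))\vee|\sigma(t,x)-\sigma(t,y)|^2\le L_R|x-y|^2 .
\]

\noindent
\textbf{A-3.} To each $R\ge0$ and $p>0$ corresponds a function $N_R\ge0$ with
$\int_0^TN_R(t)^p\,dt<\infty$ and
\[
\sup_{|x|\le R}|b(t,x)|\le N_R(t).
\]

\noindent
\textbf{A-4.} All moments of $X(0)$ are finite.

\begin{remark}
As in \cite{S13}, the existence of $X$ is presupposed. It follows from
\textbf{A-1}--\textbf{A-3} when $b$ is continuous in $x$, see \cite{Krylov} or
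\cite[Theorem 3.1]{GS}. It can fail otherwise: take $d=1$, $\sigma=0$, $X(0)=0$
and $b(t,x)=\mathbf 1_{\{x<0\}}-\mathbf 1_{\{x\ge0\}}$. The proof below does not
use continuity of $b$.
\end{remark}

\begin{theorem}[Sabanis \cite{S13}]\label{mainthm}
Under \textbf{A-1}--\textbf{A-4}, for every $\alpha\in(0,1/2]$ and every $p>0$,
\[
\lim_{n\to\infty}\E\Big[\sup_{0\le t\le T}|X(t)-X_n(t)|^p\Big]=0 .
\]
\end{theorem}

The same method recovers the rate when \textbf{A-2} is strengthened as follows.

\medskip\noindent
\textbf{A-5.} For some $l,L>0$ and all $x,y\in\R^d$,
\begin{gather*}
(x-y)(b(t,x)-b(t,y))\vee|\sigma(t,x)-\sigma(t,y)|^2\le L|x-y|^2,\\
|b(t,x)-b(t,y)|\le L(1+|x|^l+|y|^l)|x-y| .
\end{gather*}

\begin{corollary}[Sabanis \cite{S13}]\label{maincor}
Let $\alpha=1/2$. Under \textbf{A-1} and \textbf{A-3}--\textbf{A-5}, for every
$p>0$ there is a constant $C$ such that, for all $n\ge1$,
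\[
\E\Big[\sup_{0\le t\le T}|X(t)-X_n(t)|^p\Big]\le Cn^{-p/2}.
\]
\end{corollary}

\section{Moment bounds}

The first lemma holds for any It\^o process $dZ=f\,dt+g\,dW$ in a Euclidean
space. Here $f$ and $g$ are progressively measurable and
$\int_0^T(|f|+|g|^2)\,dt<\infty$ almost surely.

\begin{lemma}\label{lem:max}
For constants $\delta,q>0$, set
\begin{equation}\label{SA}
S(t):=\delta+\sup_{0\le s\le t}|Z(s)|^2,\qquad
A:=\int_0^T\frac{2Zf+(1+2q)|g|^2}{S}\,dt .
\end{equation}
Then $S(T)=S(0)\,e^{A}\,G$, where the random variable $G>0$ satisfies
$\|G\|_q\le e$.
\end{lemma}

\begin{proof}
Put $U:=\delta+|Z|^2$. The process $S$ is continuous and nondecreasing, and it
is locally constant on the open set $\{t:U(t)<S(t)\}$. Hence $U\,dS=S\,dS$, and
the product rule gives
\[
d\Big(\frac US\Big)=\frac{dU}{S}-\frac{U\,dS}{S^2}=\frac{dU}{S}-d\log S .
\]
Since $U/S$ starts at $1$ and stays positive, integration and It\^o's formula
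for $U$ yield
\[
\log\frac{S(T)}{S(0)}\le1+\int_0^T\frac{2Zf+|g|^2}{S}\,dt+M(T),
\qquad M(t):=\int_0^t\frac{2Z^{\top}g}{S}\,dW .
\]
As $|Z|^2\le S$, we have $\langle M\rangle(T)\le4\int_0^T|g|^2/S\,dt$. Therefore
$G:=e^{-A}S(T)/S(0)$ satisfies
\[
\log G\le1+M(T)-\tfrac q2\langle M\rangle(T),
\]
and so $\E G^q\le e^q\,\E\exp\big(qM(T)-\tfrac12\langle qM\rangle(T)\big)\le e^q$.
\end{proof}

Next we measure how far the scheme moves within one step. Define $D_n$ and
$\xi_n\ge0$ by
\begin{equation}\label{xi}
D_n:=X_n-Y_n,\qquad |D_n|=n^{-1/2}(1+|Y_n|^2)^{1/2}\,\xi_n .
\end{equation}

\begin{lemma}\label{lem:step}
Under \textbf{A-1}, $\sup_{n\ge1}\sup_{t\le T}\E e^{\lambda\xi_n(t)}<\infty$ for
every $\lambda>0$.
\end{lemma}

\begin{proof}
By \eqref{tame}, the drift contributes to $D_n(t)$ a vector of length at most
$n^{-1/2}$. Given $\F_{\kappa_n(t)}$, the stochastic integral in $D_n(t)$ has a
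deterministic integrand. Its conditional law is therefore that of $Q^{1/2}\zeta$,
where $\zeta$ is standard normal in $\R^d$ and the covariance matrix $Q$
satisfies $|Q^{1/2}|^2=\operatorname{tr}Q\le K(1+|Y_n(t)|^2)/n$. Thus
$\E e^{\lambda\xi_n(t)}\le\E e^{\lambda(1+\sqrt K|\zeta|)}<\infty$.
\end{proof}

\begin{lemma}\label{lem:mom}
Under \textbf{A-1} and \textbf{A-4}, for every $p>0$,
\[
\E\Big[\sup_{0\le t\le T}|X(t)|^p\Big]
+\sup_{n\ge1}\E\Big[\sup_{0\le t\le T}|X_n(t)|^p\Big]<\infty .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:max} to $Z=X_n$ with $\delta=1$ and $q=3p$. Since
$1\le1+|Y_n|^2\le S$, it follows from \textbf{A-1}, \eqref{tame} and \eqref{xi}
that $|g|^2\le KS$ and
\[
2Zf=2Y_nb_n(t,Y_n)+2D_nb_n(t,Y_n)\le(K+2\xi_n)S .
\]
Hence $A\le C+2\int_0^T\xi_n\,dt$. By Jensen's inequality and
Lemma~\ref{lem:step},
\[
\E e^{qA}\le\frac CT\int_0^T\E e^{2qT\xi_n(t)}\,dt\le C .
\]
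H\"older's inequality and \textbf{A-4} now give
$\|S(T)\|_p\le\|S(0)\|_q\|e^A\|_q\|G\|_q\le C$, which suffices because
$\sup_{t\le T}|Z(t)|\le S(T)$. For $Z=X$ the argument is the same, with
$A\le C$ directly from \textbf{A-1}.
\end{proof}

\section{Proof of Main Result}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Lemma~\ref{lem:mom}, the variables $\sup_{t\le T}|X(t)-X_n(t)|^p$ are bounded
in $\mathcal L^2$, and thus uniformly integrable. It remains to show that they
tend to zero in probability.

Apply Lemma~\ref{lem:max} to $Z=X-X_n$ with $\delta=n^{-\alpha}$ and $q=1$. As
$Z(0)=0$,
\begin{equation}\label{error}
\sup_{t\le T}|X(t)-X_n(t)|^2\le n^{-\alpha}e^{A_n}G_n,\qquad \E G_n\le e,
\end{equation}
where $A_n=\int_0^T(2Zf+3|g|^2)/S\,dt$. We omit the time argument, so that
$f=b(X)-b_n(Y_n)$ and $g=\sigma(X)-\sigma(Y_n)$. Since $X-Y_n=Z+D_n$,
\[
Zf=(X-Y_n)\big(b(X)-b(Y_n)\big)-D_n\big(b(X)-b(Y_n)\big)
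+Z\big(b(Y_n)-b_n(Y_n)\big).
\]
For $R>0$, take a square integrable $N_R$ from \textbf{A-3}, and let
$\Omega_{n,R}$ be the event that $|X|$ and $|X_n|$ do not exceed $R$ on $[0,T]$.
On this event $|D_n|\le(1+R)n^{-\alpha}\xi_n$ by \eqref{xi}, and so
\textbf{A-2}, \textbf{A-3} and \eqref{tame} give
\begin{align*}
2Zf+3|g|^2&\le4L_R|Z+D_n|^2+4N_R|D_n|+4Rn^{-\alpha}N_R^2\\
&\le C_R\big(|Z|^2+n^{-\alpha}(\xi_n^2+N_R^2)\big)
\le C_R(1+\xi_n^2+N_R^2)\,S .
\end{align*}
Thus $A_n\le C_R\int_0^T(1+\xi_n^2+N_R^2)\,dt$ on $\Omega_{n,R}$. The
expectation of this integral is bounded in $n$ by Lemma~\ref{lem:step}, while
$\PP(\Omega_{n,R}^c)\le C/R$ by Lemma~\ref{lem:mom}. For any $\varepsilon,a>0$,
\eqref{error} and Markov's inequality therefore yield
\begin{align*}
\PP\Big(\sup_{t\le T}|X(t)-X_n(t)|^2>\varepsilon\Big)
&\le\PP(\Omega_{n,R}^c)+\PP\big(\Omega_{n,R}\cap\{A_n>a\}\big)
+\PP\big(G_n>\varepsilon n^{\alpha}e^{-a}\big)\\
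&\le\frac CR+\frac{C_R}{a}+\frac{e^{a+1}}{\varepsilon n^{\alpha}} .
\end{align*}
Letting $n\to\infty$, then $a\to\infty$ and finally $R\to\infty$ completes the
proof.
\end{proof}

\section{Rate of Convergence}

For the rate we rescale the error and adjoin the accumulated local error to it
as one more coordinate. Lemma~\ref{lem:max} then applies unchanged.

\begin{proof}[Proof of Corollary~\ref{maincor}]
Let $Z:=\sqrt n\,(X-X_n)$, with drift $f$ and diffusion coefficient $g$, and put
\[
r_n:=n|b(X_n)-b_n(Y_n)|^2+n|D_n|^2,\qquad H_n(t):=1+\int_0^tr_n(s)\,ds .
\]
Adding and subtracting $b(X_n)$ in $f$, we obtain from \textbf{A-5} that
\begin{equation}\label{global}
2Zf\le(2L+1)|Z|^2+r_n,\qquad |g|^2\le2L(|Z|^2+r_n).
\end{equation}
By \textbf{A-5}, \eqref{tame} and \eqref{xi}, we also have
\begin{gather*}
\sqrt n\,|b(X_n)-b_n(Y_n)|\le L(1+|X_n|^l+|Y_n|^l)\sqrt n\,|D_n|+|b(Y_n)|^2,\\
\sqrt n\,|D_n|\le(1+|Y_n|)\,\xi_n,\qquad
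|b(Y_n)|\le|b(t,0)|+L(1+|Y_n|^l)|Y_n| .
\end{gather*}
Lemmas~\ref{lem:step} and \ref{lem:mom} then show that
$\|r_n(t)\|_k\le C(1+|b(t,0)|^4)$ for each $k\ge1$. The right-hand side is
integrable in $t$ by \textbf{A-3}. By Minkowski's inequality, every moment of
$H_n(T)$ is bounded in $n$.

Apply Lemma~\ref{lem:max} to the $\R^{d+1}$-valued process $(Z,\sqrt{H_n})$ with
$\delta=1$ and $q=p$. Here $S(0)=2$ and $S\ge|Z|^2+H_n$, and the last coordinate
adds $2\sqrt{H_n}\,(\sqrt{H_n})'=r_n$ to the numerator in \eqref{SA}. So
\eqref{global} gives
\[
A\le C\int_0^T\frac{|Z|^2+r_n}{S}\,dt
\le CT+C\int_0^T\frac{dH_n}{H_n}=CT+C\log H_n(T).
\]
Hence $\|e^A\|_p$ is bounded in $n$, and by the Cauchy--Schwarz inequality
\[
n\,\Big\|\sup_{t\le T}|X(t)-X_n(t)|\Big\|_p^2
\le\|S(T)\|_{p/2}\le2\,\|e^A\|_p\,\|G\|_p\le C .\qedhere
\]
\end{proof}

\end{document}
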